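\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\git}{/\!\!/}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Abelianization and Hodge numbers]{Abelianization of Intersection Cohomology and Hodge Numbers of Non-abelian Complete Intersections}
\author{Claude}
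\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intersection cohomology of a GIT quotient of a smooth variety with stable points is identified with the anti-invariant intersection cohomology of the quotient by a maximal torus. Strictly semistable points are allowed, and no symmetry is assumed. This leads to a closed formula for all Hodge numbers of general zero loci of globally generated associated bundles on projective linear quotients, extending the toric formulas of Danilov--Khovanskii and Batyrev--Borisov to every connected reductive group. In particular, the intersection Betti numbers of GIT moduli spaces of hypersurfaces are determined in all degrees and dimensions.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Zero loci of vector bundles on GIT quotients of vector spaces are the geometric phases of gauged linear sigma models \cite{Wi}, and a main source of Fano and Calabi--Yau varieties. If the gauge group is a torus, their Hodge numbers are computed by the algorithm of Danilov and Khovanskii \cite{DK}. Batyrev and Borisov \cite{BB} turned this algorithm into a closed formula by means of intersection cohomology, and the formula was later simplified in \cite{BM}.

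No such formula appears to be known for non-abelian groups. Riemann--Roch gives only the alternating sums $\sum_q(-1)^qh^{p,q}$. The bundles of interest are rarely ample, so the Lefschetz theorem does not separate the terms of these sums. The Fano surface of a cubic threefold, for instance, is a zero locus in a Grassmannian with $h^{1,0}=5$. On Grassmannians one can use Koszul complexes, Bott's theorem and Jacobian rings \cite{FM,BFMT}, but the connecting maps have to be controlled case by case. The problem also arises for more general quotients, such as the quiver flag varieties of \cite{Ka}.

When there are strictly semistable points, the ambient quotient itself presents a difficulty. Kirwan \cite{K2} computes its intersection cohomology through a sequence of blow-ups, which must be analyzed anew for each action. For hypersurfaces this has been carried out in low degrees \cite{K3,CGHL}. Uniform descriptions are known under a symmetry condition on the weights \cite{Kiem,MR,He,BDIKP}. Both problems are solved in this paper, for an arbitrary connected reductive group $G$.

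Let $T\subset G$ be a maximal torus, $W$ the Weyl group, and $\nu$ the number of positive roots. The superscript $\sgn$ will denote the sign-isotypic part of a representation of $W$.

\begin{theo}\label{thmA}
Let $X$ be a smooth connected $G$-variety, projective over an affine $G$-variety, with an ample linearization. Suppose that $X$ has a $T$-stable point. If $X$ has a $G$-stable point, there are canonical isomorphisms of mixed Hodge structures
\begin{equation}\label{eq:abel}
IH^{k+2\nu}(X\git T)^{\sgn}\simeq IH^k(X\git G)(-\nu),\qquad k\in\mathbb Z.
\end{equation}
Otherwise $IH^*(X\git T)^{\sgn}=0$.
\end{theo}

In the absence of strictly semistable points this is due to Ellingsrud and Str\o mme \cite{ES}, Brion \cite{Br} and Martin \cite{Ma}. Brion also proved the analogue for the equivariant cohomology of semistable loci, which enters the proof below.

A zero locus will be specified by two representations $V,E$ of $G$ and a character $\theta$, subject to the following conditions.
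\begin{itemize}
\item[$(a)$] $\IC[V]^G=\IC$, and $V$ has a $\theta$-stable point.
\item[$(b)$] The space $\Gamma$ of equivariant polynomial maps $V\to E$ evaluates onto $E$ at every $\theta$-semistable point.
\end{itemize}
Then $E$ descends to a globally generated vector bundle of rank $e=\dim E$ on the projective variety $V\git_\theta G$. Let $Z$ be the zero locus of a general $s\in\Gamma$, and set
\[
H(Z;u,v)=\sum_{p,q}(-1)^{p+q}\dim IH^{p,q}(Z)\,u^pv^q .
\]
This is the ordinary Hodge polynomial if all semistable points are stable. The formula for it involves the following data.

Put $U=V\oplus E^\vee$. A \emph{flat} is a subspace $F\subseteq X^*(T)_\IQ$ spanned by weights of $U$. Let $U_F$ be the sum of the weight spaces with weights in $F$, and let $d_F=\dim U_F-\dim F$. Let $T_F$ be the subtorus annihilated by $F$ and $M_F$ its centralizer in $G$. Their Lie algebras are $\mft_F$ and $\mfm_F$, and $\nu_F$ is the number of positive roots of $M_F$. Write $F'\leq F$ if $F'\subseteq F$ and the weights lying in $F$ generate $F/F'$ as a convex cone. Let $\CC$ be the poset of flats $F\geq 0$. For $w\in W$, let $\CC^w$ be the subposet of flats preserved by $w$, and $\mu_w$ its M\"obius function.

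For $w$-invariant flats $F'\leq F$, consider the toric polynomials
\begin{equation}\label{eq:gh}
\begin{aligned}
g_w(F',F;t)&=\sum_i t^i\,\tr\big(w\,|\,IH^{2i}((U_F/U_{F'})\git T_{F'})\big),\\
h_w(F;t)&=\sum_i t^i\,\tr\big(w\,|\,IH^{2i}((U/U_F)\git_\theta T_F)\big).
\end{aligned}
\end{equation}
They are equivariant versions of Stanley's $g$- and $h$-polynomials \cite{St}, and Lemma \ref{recursion} computes them from the weights. The local $h$-polynomials $\ell_w$ are defined on $\CC^w$ by
\begin{equation}\label{eq:ell}
h_w(F';t)=\sum_{F\in\CC^w,\ F\geq F'}g_w(F',F;t)\,\ell_w(F;t).
\end{equation}

Give the coordinates on $V$ degree zero and those on $E^\vee$ degree one. For $F\in\CC^w$ and $k\geq 0$, let $b_{F,k}(w;j)$ be the polynomial in $j$ which for $j\gg0$ equals
\[
\sum_{a+c=k}(-1)^a\,\tr\Big(w\,\Big|\,\big(\IC[U_F]\otimes\Lambda^aU_F^\vee\otimes\Sym^c\mfm_F^\vee\big)^{M_F}_j\Big).
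\]
These Hilbert polynomials replace the Ehrhart polynomials of the toric theory. Set
\begin{equation}\label{eq:Phi}
\Phi_F(w;y)=\sum_{c\geq0}y^c\,\tr\big(w\,|\,(\Sym^c\mfm_F^\vee)^{M_F}\big)-\sum_{k,i\geq0}b_{F,k}(w;-i)\,y^{k+i}.
\end{equation}
Finally, let $\delta_F(w)$ be the sign by which $w$ multiplies the product of the positive roots of $M_F$, and define
\begin{equation}\label{eq:S}
S_F(w;y)=\sum_{\substack{F_1\leq F_2\leq F\\ F_1,F_2\in\CC^w}}
\delta_{F_1}(w)\,y^{\nu_{F_1}}\Phi_{F_1}(w;y)\,\mu_w(F_1,F_2)\det(1-yw\,|\,\mft_{F_2})\,g_w(F_2,F;y).
\end{equation}

\begin{theo}\label{thmB}
Under conditions $(a)$ and $(b)$,
\begin{equation}\label{eq:main}
(uv)^{e+\nu}H(Z;u,v)=\frac1{|W|}\sum_{w\in W}\sgn(w)\sum_{F\in\CC^w}v^{d_F}\,S_F(w;u/v)\,\ell_w(F;uv),
\end{equation}
as power series in $y=u/v$ with coefficients in $\IQ[v]$.
\end{theo}

Theorem \ref{thmA} is proven in Section \ref{abelsect} and Theorem \ref{thmB} in Section \ref{hodgesect}, after some preparation in Section \ref{prelim}. The proof splits the Hodge polynomial into pieces indexed by Levi subgroups, each of a single weight, multiplied by polynomials in $uv$. A splitting of this kind was proposed for quivers with superpotential in \cite{MPS,BBBEV}, where the pieces are called pure Higgs states. Section \ref{comparison} identifies \eqref{eq:S} with the known toric polynomials when $G=T$. Section \ref{examples} contains two examples and the proof of the following application.

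\begin{coro}\label{corC}
Let $V$ be a representation of $G$ with weights $\chi_1,\ldots,\chi_N$, such that $\IP(V)$ has a stable point. Let $h_w(\Pi;t)$ be the graded trace of $w$ on the intersection cohomology of $\IP(V)\git T$, the toric variety of the polytope
\[
\Pi=\Big\{m\in\mathbb R_{\geq0}^N\ \Big|\ \sum m_i=1,\ \sum m_i\chi_i=0\Big\}.
\]
Then $IH^*(\IP(V)\git G)$ vanishes in odd degrees, and
\[
\sum_i t^i\dim IH^{2i}(\IP(V)\git G)=\frac{t^{-\nu}}{|W|}\sum_{w\in W}\sgn(w)\,h_w(\Pi;t).
\]
This applies to the GIT moduli space of hypersurfaces of any degree $d\geq3$ in any $\IP^n$.
\end{coro}

\begin{rema}
The left hand side of \eqref{eq:main} is a polynomial of known degree, so only finitely many coefficients of each $\Phi_F$ are needed. On a projective quiver moduli space, Theorem \ref{thmB} covers all sums of tensor products of Schur functors of tautological bundles that satisfy $(b)$. It makes no claim about bundles not associated with a representation of $G$, such as non-split extensions of these.
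\end{rema}

\section{GIT quotients and torus strata}\label{prelim}

\subsection{Definitions and basic properties}
Varieties are complex and cohomology has rational coefficients. A semistable point is stable if its stabilizer is finite and its orbit is closed in the semistable locus. For an affine variety, $\git$ without a subscript is the affine quotient. The intersection complex $\CI_Y$ is normalized to be $\IQ$ in degree zero on the smooth locus, so that $\CI_Y[\dim Y]$ is perverse. Complexes are regarded as complexes of mixed Hodge modules \cite{Sa}.

Three standard facts will be used repeatedly.
\begin{itemize}
\item Direct image under an affine morphism is right exact for the perverse $t$-structure (Artin's theorem, \cite[\S4.1]{BBD}).
\item If $i$ is the inclusion of a proper closed subset of an irreducible variety $Y$, then $i^*\CI_Y[\dim Y]$ lies in negative perverse degrees.
\item Suppose $\IC^\times$ contracts a variety onto its fixed locus, with retraction $r$ and inclusion $i$. Then $Rr_*K\simeq i^*K$ for every equivariant complex $K$ (the contraction lemma).
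\end{itemize}
Two results on quotient stacks are also required.

\begin{theo}[Kinjo \cite{Kin}]\label{kinjo}
Let $R$ be a smooth $G$-variety with a good quotient, and let $\pi_G:[R/G]\to R\git G$ be the natural map. Then $R\pi_{G*}\IQ$ is pure. In particular it is a direct sum of shifted simple pure Hodge modules, finitely many in each degree.
\end{theo}

\begin{theo}[Teleman {\cite[\S7]{Te}}]\label{teleman}
Let $R$ be the semistable locus of a smooth projective $G$-variety with an ample linearization. Then $H^k_G(R)$ is pure of weight $k$. Its $(p,q)$ component is naturally isomorphic to $H^q([R/G],\Lambda^p\IL)$, where $\IL=[\Omega_R\to\mathfrak g^\vee\otimes\CO_R]$ is the cotangent complex.
\end{theo}

The next lemma is a $W$-equivariant form of a result of \cite{Wo}.

\begin{lemm}\label{summand}
Let $R$ be a smooth connected $N_G(T)$-variety with a good quotient by $T$ and a $T$-stable point. Then $\CI_{R\git T}$ is a $W$-equivariant direct summand of $R\pi_{T*}\IQ$.
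\end{lemm}

\begin{proof}
Over the stable locus both complexes are the constant sheaf. By Theorem \ref{kinjo} there are morphisms $\CI\to R\pi_{T*}\IQ\to\CI$ which are the identity there. Their averages over $W$ have the same property. The composite of the averages is an endomorphism of $\CI$ which is generically the identity, hence is the identity.
\end{proof}

\subsection{Compactifications}

\begin{lemm}\label{compact}
Let $\overline X$ be a projective $G$-variety with an ample linearization $L$. Let $R\subset\overline X$ be a smooth dense open subset whose complement is the common zero locus of invariant sections $\sigma_i$ of a power of $L$. Then $R$ is a saturated open subset of $X^{ss}$ for some smooth projective $G$-variety $X$ with an ample linearization. If $R=\overline X{}^{ss}$, one can arrange that $R=X^{ss}$.
\end{lemm}

\begin{proof}
Replace $L$ by that power. Take an equivariant resolution $X\to\overline X$ which is an isomorphism over $R$, with an invariant exceptional divisor $D$ such that $-D$ is relatively ample. For $m\gg0$ the bundle $L^m(-D)$ is ample, and the $\sigma_i^m$ define invariant sections of it with common zero locus $X\setminus R$. This proves the first claim. By \cite[Thm.~2.1]{Re}, for $m\gg0$ every semistable point of $X$ lies over $\overline X{}^{ss}$, which proves the second.
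\end{proof}

The first claim applies to any smooth affine $G$-variety: embed it in a representation $N$ and take its closure in $\IP(N\oplus\IC)$.

\subsection{Stratification by flats}
Let $\eta$ be a character of $T$. For a flat $F$ containing $\eta$, let $U_F^\eta\subset U_F$ be the $\eta$-stable locus for $T/T_F$. A point belongs to it when $\eta$ is interior, relative to $F$, to the cone generated by the weights in its support. Put $\Sigma_F^\eta=U_F^\eta/T$. Classifying closed orbits by the span of their support gives
\[
U_F\git_\eta T=\bigsqcup_{F'\subseteq F}\Sigma^\eta_{F'}.
\]
The stratum $\Sigma^0_F$ is nonempty exactly when $F\in\CC$.

\begin{lemm}\label{stalks}
The cohomology sheaves of the following complexes are constant along the indicated strata, compatibly with the elements of $W$ that preserve the data.
\begin{itemize}
\item[$(i)$] The intersection complex of $U_F\git_\eta T$ along $\Sigma^\eta_{F'}$, with fiber $IH^*((U_F/U_{F'})\git T_{F'})$.
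\item[$(ii)$] The direct image of $\IQ$ under $[U_F/T]\to U_F\git T$ along $\Sigma^0_{F'}$, with fiber $H^*(BT_{F'})$.
\item[$(iii)$] The direct image of $\CI$ under $U\git_\theta T\to U\git T$ along $\Sigma^0_{F'}$, with fiber $IH^*((U/U_{F'})\git_\theta T_{F'})$.
\end{itemize}
\end{lemm}

\begin{proof}
Write $U_F=U_{F'}\oplus N$, where $N$ is the sum of the remaining weight spaces. The open set $U_{F'}^\eta\times N$ is saturated in the semistable locus. Indeed, supports can only shrink in an orbit closure, so the set contains every point whose orbit closure meets it. Conversely, suppose $(x,n)$ in this set has a semistable limit under a cocharacter $\lambda$. Then $\langle\eta,\lambda\rangle=0$ and $\lambda$ is nonnegative on the support of $x$. Hence $\lambda$ annihilates $F'$ and fixes $x$.

The stratum therefore has the open neighborhood
\[
\big(U^\eta_{F'}\times N\git T_{F'}\big)/(T/T_{F'}),
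\]
which is contracted onto it by scaling $N$. In cases $(ii)$ and $(iii)$ the preimage of this neighborhood has the same form, with $N\git T_{F'}$ replaced by $[N/T_{F'}]$ and $N\git_\theta T_{F'}$ respectively. By the contraction lemma, the restriction of each complex to the stratum computes the fiberwise cohomology of the corresponding associated bundle. The group $T/T_{F'}$ is connected and acts on $U_{F'}^\eta$ with finite stabilizers, so these cohomology sheaves are constant. An element of $N_G(T)$ preserving the data acts diagonally on $U_{F'}\oplus N$, which gives the compatibility.
\end{proof}

The varieties in \eqref{eq:gh} are toric and projective over affine cones. Their intersection cohomology is therefore even and of Tate type. For $w$-invariant flats $F'\subseteq F$ and $\eta\in\{0,\theta\}$ with $\eta\in F$, set
\[
k_w^\eta(F',F;t)=\frac1{\det(t-w\,|\,F/F')}\sum_I\prod_{c}(t^{m_c}-1).
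\]
Here $I$ runs over the $w$-invariant sets of weights in $F\setminus F'$ such that $\eta$ is interior to the cone generated by $I$ in $F/F'$. The index $c$ runs over the $w$-orbits in $I$, and $m_c$ is the total dimension of the weight spaces in $c$. Let $\mathbf 1$ denote the flat $X^*(T)_\IQ$.

\begin{lemm}\label{recursion}
One has $g_w(F,F;t)=1$, and $\deg g_w(F',F;t)<(d_F-d_{F'})/2$ for $F'<F$. Moreover
\[
\begin{aligned}
t^{d_F-d_{F'}}g_w(F',F;t^{-1})&=\sum_{F'\leq F''\leq F}k_w^0(F',F'';t)\,g_w(F'',F;t),\\
t^{d_{\mathbf 1}-d_F}h_w(F;t^{-1})&=\sum_{F''\supseteq F,\ \theta\in F''}k^\theta_w(F,F'';t)\,g_w(F'',\mathbf 1;t),
\end{aligned}
\]
where the sums run over $w$-invariant flats. These relations determine $g_w$ and $h_w$.
\end{lemm}

\begin{proof}
The degree bound is the support condition at the vertex of a cone. Decomposing a stratum according to supports shows that $k_w^\eta$ is the graded trace of $w$ on its compactly supported cohomology. By Lemma \ref{stalks}$(i)$, applied to the torus representations in \eqref{eq:gh}, the right hand sides are the traces on compactly supported intersection cohomology. Poincar\'e duality gives the left hand sides. The first relation expresses $t^{d_F-d_{F'}}g_w(t^{-1})-g_w(t)$ through shorter intervals, and the degree bound separates its two terms.
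\end{proof}

\section{Abelianization formulas}\label{abelsect}

\subsection{Equivariant cohomology identities}
For any $G$-variety $R$, the map $[R/T]\to[R/G]$ is a bundle with fiber $G/T$. The sign representation occurs once in $H^*(G/T)$, and is spanned by the product $\Delta$ of the positive roots. By the Leray--Hirsch theorem, multiplication by $\Delta$ is an isomorphism
\begin{equation}\label{eq:LH}
H^{k}_G(R)(-\nu)\simeq H_T^{k+2\nu}(R)^{\sgn}.
\end{equation}
The same holds for the direct images on $R\git G$ when this quotient exists.

The following lemma is due to Brion \cite{Br} for projective $X$. The proof is recalled because the noncompact case is needed as well.

\begin{lemm}\label{brion}
Let $X$ be a smooth connected $G$-variety, projective over an affine one, with an ample linearization. Then the restriction $H_T^*(X_T^{ss})^{\sgn}\to H_T^*(X_G^{ss})^{\sgn}$ is an isomorphism.
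\end{lemm}

\begin{proof}
Use the instability stratifications for $G$ and $T$ defined by one $W$-invariant norm; see \cite{K1} and \cite[\S2.1]{HL}. They are equivariantly perfect by the Atiyah--Bott lemma. In particular $H_G^*(X)\to H_G^*(X_G^{ss})$ is onto. By \eqref{eq:LH} the map in question is onto, so it suffices to compare Poincar\'e series.

The unstable strata are labeled by pairs $(\beta,Y)$. Here $\beta\neq0$ is a rational cocharacter, taken dominant in the case of $G$, and $Y$ is a component of $X^\beta$ on which the weight of $\beta$ is prescribed by its norm. The centralizer $G_\beta$ acts on $Y$, with a shifted linearization. If the $T$-stratum has codimension $n_Y$, the $G$-stratum is empty or has codimension $n_Y-\nu+\nu_\beta$, where $\nu_\beta$ is the number of positive roots of $G_\beta$. The stabilizer of $\beta$ in $W$ is the Weyl group of $G_\beta$. Hence
\[
\begin{aligned}
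P_T(X)^{\sgn}&=P_T(X_T^{ss})^{\sgn}+\sum t^{2n_Y}P_T(Y_T^{ss})^{\sgn},\\
t^{2\nu}P_G(X)&=t^{2\nu}P_G(X_G^{ss})+\sum t^{2n_Y}\,t^{2\nu_\beta}P_{G_\beta}(Y^{ss}_{G_\beta}),
\end{aligned}
\]
with both sums over pairs with $\beta$ dominant. The left hand sides agree by \eqref{eq:LH}. The sums agree by induction on $\dim X+\dim G$, unless some pair has $Y=X$ and $G_\beta=G$. In that case both semistable loci are empty.
\end{proof}

\begin{coro}\label{restrict}
If in addition $X$ has a $T$-stable point, then $IH^*(X\git T)^{\sgn}\to IH^*(X_G^{ss}\git T)^{\sgn}$ is an isomorphism.
\end{coro}

\begin{proof}
The set $X_G^{ss}$ is saturated in $X_T^{ss}$, so $X_G^{ss}\git T$ is open in $X\git T$. By Lemma \ref{summand}, this restriction map is a direct summand of the one in Lemma \ref{brion}.
\end{proof}

\subsection{Abelianization for intersection cohomology}
Let $R=X_G^{ss}$ be nonempty, with $X$ as in Theorem \ref{thmA}. The natural morphism $p:R\git T\to R\git G$ is affine and $W$-invariant. Define
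\[
\CP_R=\big(Rp_*\CI_{R\git T}\big)^{\sgn}[\dim R-\dim T].
\]

\begin{prop}\label{sheaf}
If $R$ has a $G$-stable point, then $\CP_R\simeq\CI_{R\git G}(-\nu)[\dim R-\dim G]$. Otherwise $\CP_R=0$.
\end{prop}

\begin{proof}
By Lemma \ref{summand} and \eqref{eq:LH},
\begin{equation}\label{eq:Psummand}
\CP_R\ \text{ is a direct summand of }\ R\pi_{G*}\IQ(-\nu)[\dim R-\dim G],
\end{equation}
and the two complexes coincide over the $G$-stable locus. By Theorem \ref{kinjo}, $\CP_R$ is a sum of terms $\mathcal S[k]$ with $\mathcal S$ a simple pure Hodge module. Since $p$ is affine, Artin's theorem gives $k\geq0$ for every term.

It suffices to prove that every term has $k=0$ and full support, and that a term can exist only if $R$ has a $G$-stable point. Indeed, $\CP_R$ is then the intermediate extension of its restriction to the stable locus. These assertions are local on $R\git G$. By Lemma \ref{compact} one may therefore assume that $X$ is projective.

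Fix a term $\mathcal S[k]$ whose support has dimension $a$. Intersect $R\git G$ with $a$ general very ample divisors. Let $Q'$ be a connected component of the intersection containing a point $x$ of the support, and let $R'\subset R$ be its preimage. By Bertini's theorem $R'$ is smooth and has $T$-stable points. By Lemma \ref{compact}, $R'=X'^{ss}$ for a smooth projective $G$-variety $X'$.

Restriction to a general member of a base point free linear system commutes with $Rp_*$, by generic base change. Up to a shift it also preserves intersection complexes and pure Hodge modules. Thus $\CP_{R'}=\CP_R|_{Q'}[-a]$. It follows that
\[
\CP_{R'}=\bigoplus_{j\geq0}\CP_j[j]
\]
with each $\CP_j$ a pure Hodge module, and that $\CP_k$ has a nonzero summand supported at $x$.

By Corollary \ref{restrict}, $H^*(Q',\CP_{R'})$ is $IH^*(X'\git T)^{\sgn}$, shifted so that the middle degree is zero. Since $X'\git T$ is projective, Poincar\'e duality makes its dimensions symmetric about zero. The dimensions of each $H^*(Q',\CP_j)$ are also symmetric about zero, by the hard Lefschetz theorem. Consequently
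\[
0=\sum_i i\,\dim H^i(Q',\CP_{R'})=-\sum_{j\geq0}j\,\dim H^*(Q',\CP_j).
\]
As $H^*(Q',\CP_k)\neq0$, this forces $k=0$. In particular the stalk of $\CP_{R'}$ at $x$ is nonzero in degree zero.

Let $H$ be the stabilizer of a point of the closed orbit over $x$, and $N$ the normal space to that orbit in $R'$. By Luna's slice theorem \cite{Lu1}, the stalk may be computed on $G\times_HN$, at the vertex of $N\git H$. Scaling $N$ contracts $N\git H$ to its vertex. It contracts $Y=(G\times_HN)\git T$ onto the affine variety $O=(G/H)\git T$. Two applications of the contraction lemma identify the stalk with
\[
H^*\big(O,\ \CI_Y[\dim Y]|_O\big)^{\sgn}.
\]
Suppose $N\neq0$. The $T$-stable points are dense in $G\times_HN$, so some of them lie outside $G/H$, and $O\neq Y$. The coefficient complex then lies in negative perverse degrees. By Artin's theorem its cohomology vanishes in degree zero, a contradiction.

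Hence $N=0$ and $Q'$ is a point. Thus $a=\dim R\git G$ and $\mathcal S$ has full support. Moreover $R'=G/H$, so by \eqref{eq:Psummand} the stalk is a summand of $H^*(BH)[-\dim H]$. This is nonzero in degree zero only if $H$ is finite, and then the points of $R'$ are $G$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $X_G^{ss}$ is empty, apply Corollary \ref{restrict}. Otherwise take global cohomology in Proposition \ref{sheaf} and then apply Corollary \ref{restrict}.
\end{proof}

\begin{rema}\label{equivariance}
The isomorphism in Proposition \ref{sheaf} is the unique extension of multiplication by $\Delta$ over the stable locus. Therefore \eqref{eq:abel} commutes with any automorphism of $(G,T,X)$ preserving the linearization, up to the sign by which that automorphism multiplies $\Delta$.
\end{rema}

\section{Hodge numbers of zero loci}\label{hodgesect}

\subsection{The potential}
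Following the Cayley trick of \cite{DK}, associate with $s\in\Gamma$ the invariant function $f(x,\xi)=\langle\xi,s(x)\rangle$ on $U$. This identifies $\Gamma$ with the invariants of degree one.

Let $Y$ be a quotient variety or quotient stack of some $U_F$, and let $Y_1\subset Y$ be the locus $f=1$. Scaling $E^\vee$ gives $\{f\neq0\}\simeq Y_1\times\IC^\times$. Hence restriction to $Y_1$ preserves intersection complexes and commutes with the direct images in Lemma \ref{stalks}. For the same reason, the locus $f=1$ in $U_F$ is either empty, or smooth and connected. In the second case it has stable points whenever $U_F$ does.

For a graded mixed Hodge structure $H^*$ with an automorphism $w$, put $\mathsf e_w(H^*)=\sum(-1)^k\tr(w\,|\,H^{k;p,q})u^pv^q$. Define
\[
\langle Y\rangle_w=\mathsf e_w(IH^*(Y))-\mathsf e_w(IH^*(Y_1)),
\]
using equivariant cohomology when $Y$ is a stack.

\begin{lemm}\label{cayley}
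$(i)$ $\langle U\git_\theta G\rangle_1=(uv)^eH(Z;u,v)$.

$(ii)$ For each flat $F$, the ring $\IC[U_F]^{M_F}$ has degree zero part $\IC$ and is finite over $\Sym\,\Gamma$.
\end{lemm}

\begin{proof}
Put $X=V\git_\theta G$. By $(b)$, stabilizers of semistable points act trivially on $E$, so $E$ descends to $X$. The total space $Y$ of the dual bundle is open in $U\git_\theta G$. Again by $(b)$, it is closed in $X\times\Gamma^\vee$. Thus $Y$ is proper over $\Gamma^\vee$, hence over $U\git G$, and therefore $Y=U\git_\theta G$.

The locus $Y_1$ is an affine space bundle over $X\setminus Z$. A general section is transverse to a Whitney stratification of $X$, so $H_Z^*(X,\CI_X)=IH^{*-2e}(Z)(-e)$. This proves $(i)$.

The map $Y\to U\git G$ is proper and surjective, so the affine morphism $U\git G\to\Gamma^\vee$ is finite. The maps $U_F\git M_F\to U\git G$ and $V^{T_F}\git M_F\to V\git G$ are finite by \cite{Lu2}. Together with $(a)$ this proves $(ii)$.
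\end{proof}

By $(ii)$, the modules of covariants in Section \ref{intro} are finite over $\Sym\,\Gamma$, and $w$ acts $\Sym\,\Gamma$-linearly on them. So the polynomials $b_{F,k}$ exist. Moreover $\Gamma$ generates an ample line bundle $\CO(1)$ on the projective variety $Q_F=\mathrm{Proj}\,\IC[U_F]^{M_F}$.

\subsection{The contribution of a flat}
Let $W_F$ be the Weyl group of $M_F$. For a function $\varphi$ on the stabilizer of $F$ in $W$, set
\[
\varphi^{(F)}(w)=\frac1{|W_F|}\sum_{w'\in W_F}\sgn(w')\,\varphi(ww').
\]
If $\varphi$ is a trace, then $\varphi^{(F)}$ is the trace on the sign-isotypic part for $W_F$. For $F\in\CC^w$ put
\[
I_F(w)=\langle U_F\git T\rangle_w,\qquad B_F(w)=\langle[U_F/T]\rangle_w .
\]

\begin{lemm}\label{middle}
$I_F^{(F)}(w)$ is homogeneous of degree $d_F$ in $(u,v)$.
\end{lemm}

\begin{proof}
Since $F\in\CC$, the torus $T/T_F$ has stable points on $U_F$. Apply Theorem \ref{thmA} to $M_F/T_F$, acting on $U_F$ and on the locus $f=1$. If this group has no stable points, then $I_F^{(F)}=0$. Otherwise Remark \ref{equivariance} gives
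\[
I_F^{(F)}(w)=\delta_F(w)(uv)^{\nu_F}\langle U_F\git M_F\rangle_w ,
\]
and the cone $U_F\git M_F$ has dimension $m=d_F-2\nu_F$. It remains to show that the last factor is homogeneous of degree $m$. This is clear for $m=0$.

Let $m>0$, and let $D\subset Q_F$ be the general divisor $f=0$. The locus $f=1$ in the cone is $Q_F\setminus D$. The intersection cohomology of the cone is the cokernel of $c_1(\CO(1))$ on $IH^*(Q_F)$. By the weak and hard Lefschetz theorems, this is also the cokernel of the Gysin map
\[
\gamma:IH^{*}(D)(-1)\to IH^{*+2}(Q_F),
\]
and $\ker\gamma$ is contained in $IH^{m-2}(D)(-1)$. The Gysin sequence now gives $\langle U_F\git M_F\rangle_w=\mathsf e_w(\ker\gamma)$. This kernel is pure of weight $m$.
\end{proof}

\begin{lemm}\label{genus}
$B_F^{(F)}(w)\big|_{u=y,\,v=1}=\delta_F(w)\,y^{\nu_F}\,\Phi_F(w;y)$.
\end{lemm}

\begin{proof}
Write $\chi_y$ for $\mathsf e_w$ at $(u,v)=(y,1)$, and $\chi$ for the trace of $w$ on a coherent Euler characteristic. Let $R$ be the complement of the $M_F$-nullcone in $U_F$. Put $\CQ=[R/(M_F\times\IC^\times)]$, and let $\CD\subset\CQ$ be the divisor $f=0$. It is smooth by Lemma \ref{cayley}$(ii)$ and Bertini's theorem. The locus $f=1$ in $[U_F/M_F]$ is $\CQ\setminus\CD$. The first sum in \eqref{eq:Phi} is $\chi_y(BM_F)$. In view of \eqref{eq:LH}, it suffices to show that the second sum is $\chi_y(\CQ\setminus\CD)$.

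Linearize the action of $M_F\times\IC^\times$ on $\IP(U_F\oplus\IC)$ by $\CO(m)$, twisted by the degree one character of $\IC^\times$. The ring $\IC[U_F]^{M_F}$ is generated by finitely many elements of positive degree. Hence for $m\gg0$ the semistable locus is $R$. By Lemma \ref{compact}, Theorem \ref{teleman} applies to both $\CQ$ and $\CD$.

The Gysin and conormal sequences give
\[
\begin{aligned}
\chi_y(\CQ\setminus\CD)&=\chi_y(\CQ)-y\,\chi_y(\CD)\\
&=\chi\Big(\CQ,\ \Lambda_{-y}\IL_\CQ\cdot\Big(1-y\,\frac{1-\CO(-1)}{1-y\,\CO(-1)}\Big)\Big)\\
&=\sum_{i\geq0}y^i\,\chi\big(\CQ,\ (1-y)\Lambda_{-y}\IL_\CQ\otimes\CO(-i)\big).
\end{aligned}
\]
In $K$-theory $\IL_\CQ=U_F^\vee-\mfm_F^\vee-1$, so that
\[
(1-y)\Lambda_{-y}\IL_\CQ=\sum_{a,c}(-1)^ay^{a+c}\,\Lambda^aU_F^\vee\otimes\Sym^c\mfm_F^\vee .
\]
For a representation $\rho$, the direct image on $Q_F$ of the associated bundle is the sheaf of the graded module $(\IC[U_F]\otimes\rho)^{M_F}$. There are no higher direct images. Therefore $\chi(\CQ,\rho\otimes\CO(j))$ is the equivariant Hilbert polynomial of this module, for all $j\in\mathbb Z$. The sum above is thus $\sum_{k,i}b_{F,k}(w;-i)y^{k+i}$.
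\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $A(w)=\langle U\git_\theta T\rangle_w$. Apply Theorem \ref{thmA} to $U$ and to the locus $f=1$, both linearized by $\theta$. Together with Lemma \ref{cayley}$(i)$ this gives
\begin{equation}\label{eq:step1}
(uv)^{e+\nu}H(Z;u,v)=\frac1{|W|}\sum_{w}\sgn(w)A(w).
\end{equation}

Define $J_F(w)$ in the same way as $I_F(w)$, with the intersection complex replaced by the extension by zero of the constant sheaf on $\Sigma_F^0$. Filter the three complexes of Lemma \ref{stalks} by the strata. Only strata preserved by $w$ contribute to the trace of $w$. Hence, with all sums over $\CC^w$,
\[
\begin{gathered}
A(w)=\sum_FJ_F(w)\,h_w(F;uv),\qquad
I_F(w)=\sum_{F'\leq F}J_{F'}(w)\,g_w(F',F;uv),\\
B_F(w)=\sum_{F'\leq F}\frac{J_{F'}(w)}{\det(1-uv\,w\,|\,\mft_{F'})}.
\end{gathered}
\]
Equation \eqref{eq:ell} and M\"obius inversion eliminate $J$:
\begin{align}
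A(w)&=\sum_FI_F(w)\,\ell_w(F;uv),\label{eq:step2}\\
I_F(w)&=\sum_{F_1\leq F_2\leq F}B_{F_1}(w)\,\mu_w(F_1,F_2)\det(1-uv\,w\,|\,\mft_{F_2})\,g_w(F_2,F;uv).\label{eq:step3}
\end{align}

Next consider an element $w'\in W_F$. It is a product of reflections in roots lying in $F$. So it preserves every flat $F'\supseteq F$ and acts trivially on $\mft_{F'}$. It lifts to the connected group $M_F$, which commutes with $T_{F'}$ and acts on the varieties in \eqref{eq:gh} attached to flats containing $F$. Thus $w'$ acts trivially on their intersection cohomology. It follows that $\mu_w$, $g_w$, $h_w$, $\ell_w$ and the determinants, evaluated on flats containing $F$, are unchanged under $w\mapsto ww'$. In a sum over $w$ weighted by $\sgn(w)$, a function $\varphi(w)$ multiplied only by such factors may therefore be exchanged with $\varphi^{(F)}(w)$.

Substitute \eqref{eq:step2} in \eqref{eq:step1} and exchange $I_F$ with $I_F^{(F)}$. By Lemma \ref{middle},
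\[
I_F^{(F)}(w;u,v)=v^{d_F}I_F^{(F)}(w;u/v,1).
\]
Exchanging back, one obtains
\[
(uv)^{e+\nu}H(Z;u,v)=\frac1{|W|}\sum_w\sgn(w)\sum_{F\in\CC^w}v^{d_F}\,I_F(w;u/v,1)\,\ell_w(F;uv).
\]
Now insert \eqref{eq:step3}, evaluated at $(u/v,1)$, and exchange $B_{F_1}$ with $B_{F_1}^{(F_1)}$. By Lemma \ref{genus} the inner sum becomes $S_F(w;u/v)$, which proves \eqref{eq:main}.
\end{proof}

\section{Comparison with the Batyrev--Borisov formula}\label{comparison}

Suppose that $G=T$ has rank $r$, so that $w$ can be dropped from the notation. Choose weight coordinates on $U$. The exponents of the invariant monomials on $U_F$ span a graded cone $C_F$, of dimension $d_F$ for $F\in\CC$. For a face $\sigma$, let $|\sigma|$ be the number of coordinates in its support, and let $F_\sigma\in\CC$ be the flat spanned by their weights. Then $\dim F_\sigma=|\sigma|-\dim\sigma$.

Let $L_\sigma(j)$ and $L^\circ_\sigma(j)$ count the lattice points of degree $j$ in $\sigma$ and in its relative interior, and put
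\[
h^*_\sigma(y)=(1-y)^{\dim\sigma}\sum_{j\geq0}L_\sigma(j)\,y^j .
\]
The invariant differential forms have a basis consisting of invariant monomials multiplied by logarithmic differentials of coordinates in their support. Hence
\[
\sum_kb_{F,k}(j)\,y^k=(1-y)^{-r}\sum_{0\neq\sigma\subseteq C_F}(1-y)^{|\sigma|}L_\sigma^\circ(j).
\]
Ehrhart reciprocity, $L^\circ_\sigma(-i)=(-1)^{\dim\sigma-1}L_\sigma(i)$, turns \eqref{eq:Phi} into
\[
\Phi_F(y)=\sum_{\sigma\subseteq C_F}\frac{(-1)^{\dim\sigma}h^*_\sigma(y)}{(1-y)^{\dim T_{F_\sigma}}}.
\]
The M\"obius function in \eqref{eq:S} selects the faces with $F_\sigma=F_2$, and the determinant cancels the denominator. Therefore
\[
S_F(y)=\sum_{\sigma\subseteq C_F}(-1)^{\dim\sigma}\,h^*_\sigma(y)\,g(F_\sigma,F;y).
\]
Up to the sign $(-1)^{d_F}$, this is the polynomial $\widetilde S(C_F,y)$ in terms of which the formula of \cite{BB} is written in \cite{BM}.

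For a plane cubic, $U$ has weights $(1,1,1,-3)$ and $\CC=\{0,\mathbf 1\}$. One finds $S_0=1$, $\ell(0;t)=t+t^2$, $\ell(\mathbf 1;t)=1$ and
\[
S_{\mathbf 1}=1-3+3(1+2y)-(1+7y+y^2)=-y-y^2 .
\]
Then \eqref{eq:main} gives $H(Z;u,v)=1-u-v+uv$, as it should.

\section{Quotients of projective spaces and Fano schemes}\label{examples}

\begin{proof}[Proof of Corollary \ref{corC}]
The $T$-invariant monomials of degree $k$ on $V$ are the lattice points of $k\Pi$, so $\IP(V)\git T$ is the toric variety of $\Pi$. Its intersection cohomology is even. The formula follows from Theorem \ref{thmA} with $X=\IP(V)$. The last assertion holds because smooth hypersurfaces of degree at least three are stable.
\end{proof}

The polynomial $h_w(\Pi;t)$ is $h_w(0;t)$ for the group $G\times\IC^\times$ and $E=0$, so it is computed by Lemma \ref{recursion}. The two examples below recover known results and serve as checks. Write $[n]=1+t+\cdots+t^{n-1}$.

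First let $G=SL_2$. Suppose $V$ has $a\geq2$ positive weights and $z$ zero weights, counted with multiplicity. Then $IH^*(V\git T)=\IQ[x]/(x^a)$, a quotient of $H^*(BT)$, and $W$ acts by $x\mapsto-x$. This is the primitive intersection cohomology of $\IP(V)\git T$, which has dimension $2a+z-2$. Corollary \ref{corC} and the hard Lefschetz theorem give
\[
\sum_it^i\dim IH^{2i}(\IP(V)\git SL_2)=\sum_{0<j<a,\ j\ \mathrm{odd}}t^{j-1}\,[2a+z-1-2j].
\]
For binary octics this is $1+t+2t^2+2t^3+t^4+t^5$, in agreement with \cite{K2}.

Next let $G=GL_2$, $V=(\IC^2)^{\oplus n}$ and $E=\Sym^d\IC^2$, with $n>d\geq2$ and $2n-d-5>0$. Then $Z$ is the Fano scheme of lines on a general hypersurface $Y\subset\IP^{n-1}$ of degree $d$. The poset $\CC$ consists of $0$, $\mathbf 1$ and the two coordinate axes, which are exchanged by $W$. For an axis $F$,
\[
h_1(F;t)=[n],\qquad g_1(F,\mathbf 1;t)=[d],\qquad \ell_1(F;t)=t^d[n-d],
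\]
and $I_F(1)=uv\,H_{\mathrm{prim}}(Y;u,v)$. Equations \eqref{eq:step1} and \eqref{eq:step2} become
\[
H(Z;u,v)=\tau(uv)+\sum_{i=-1}^{n-d-2}(uv)^i\,H_{\mathrm{prim}}(Y;u,v)+\kappa(u,v).
\]
Here the Laurent polynomial $\tau$ comes from the flat $0$, and $\kappa$ comes from the flat $\mathbf 1$ and is homogeneous of degree $\dim Z$. For a cubic threefold, the middle sum places $H^3(Y)$ in degrees $1$ and $3$ of the Fano surface. For a cubic fourfold, it places $H^4_{\mathrm{prim}}(Y)$ in degrees $2$, $4$ and $6$. The failure of the Lefschetz theorem in these examples is thus accounted for by the intermediate flats.

\end{document}
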